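\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TC}{\mathsf{TC}^{0}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}

\title{On the Healy--Viola problem on powering in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Healy and Viola asked whether the iterates of the Frobenius map in $\F_2[X]/(f)$ can be computed
  by threshold circuits of constant depth and polynomial size when the irreducible polynomial $f$
  is part of the input. We prove that this problem is $\NC^1$-hard, so that no such circuits exist
  unless $\TC=\NC^1$. We prove the same for the factorisation of polynomials over~$\F_2$.
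\end{abstract}
\textit{AMS Codes: 11T06, 11Y16, 68Q17}

\section{Introduction}

Let $f\in\F_2[X]$ have degree $D$, and let $r_j(f)$ denote the remainder of $X^{2^j}$ on division
by~$f$. These remainders underlie exponentiation modulo $f$ and the usual algorithms for
factorising~$f$. Fich and Tompa~\cite{FT} showed that exponentiation modulo $f$ is in $\NC^2$.
Here $\NC^i$ refers to circuits of polynomial size, bounded fan-in and depth $O((\log D)^i)$.

Much of polynomial arithmetic lies in the class $\TC\subseteq\NC^1$ of problems solved by circuits
of polynomial size and constant depth with majority gates. This includes iterated multiplication
and division with remainder~\cite{HAB,RT}. Greatest common divisors have more recently been
computed by arithmetic circuits of constant depth~\cite{AW,BKRRSS}. Healy and Viola~\cite{HV}
proved that exponentiation is in $\TC$ for the special moduli $X^{2\cdot 3^l}+X^{3^l}+1$. When an
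arbitrary irreducible $f$ is supplied as input, their method computes $\alpha^{2^j}$ modulo $f$
only for $j=O(\log D)$. They asked whether larger $j$ can be handled in $\TC$, or at least in
logarithmic space.

In the other direction, the majority function reduces to exponentiation~\cite{HV}, and
irreducibility over $\F_2$ cannot be tested in $\mathsf{AC}^0[p]$ for odd primes
$p$~\cite{ABDGSS}. These bounds are compatible with both problems being in $\TC$, and we know of
no hardness result for powering or factorisation that goes beyond this class.

We call a problem \emph{$\NC^1$-hard} if every language in $\NC^1$ is decided by $\TC$ circuits
that are allowed one layer of queries to the problem. Our reductions are uniform, and they assume
nothing about the answers to queries that violate a promise on the input. Polynomials are always
given by their full lists of coefficients.

\begin{thm}\label{thm:power}
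  Fix $\epsilon\in(0,1]$. It is $\NC^1$-hard to compute $r_j(f)$, given an irreducible polynomial
  $f\in\F_2[X]$ of degree $D$ and an integer $0\leq j\leq D^{\epsilon}$.
\end{thm}

Thus the restriction on $j$ in~\cite{HV} cannot be removed, or even relaxed to
$j\leq D^\epsilon$, unless $\TC=\NC^1$. An unconditional statement of this kind would separate
$\TC$ from $\NC^2$, which is open. The same construction applies to a decision problem.

\begin{thm}\label{thm:root}
  It is $\NC^1$-hard to decide, given $g\in\F_2[X]$ and $1\leq d\leq\deg g$, whether $g$ has a
  root in~$\F_{2^d}$.
\end{thm}

Each coefficient of $X^k \bmod f$, as a function of $k$, satisfies the linear recurrence with
characteristic polynomial~$f$. Also, $g$ has a root in $\F_{2^d}$ exactly when the degree of one
of its irreducible factors divides~$d$. We therefore have the following.

\begin{cor}\label{cor}
  Unless $\TC=\NC^1$, none of the following problems is in $\TC$:
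  \begin{enumerate}
    \item[(a)] exponentiation in a field $\F_2[X]/(f)$ given as part of the input;
    \item[(b)] finding the $k$th term of a given linear recurrence over $\F_2$, with $k$ in binary;
    \item[(c)] factorising a polynomial over $\F_2$, or merely finding the degrees of its
      irreducible factors.
  \end{enumerate}
\end{cor}

In \S\ref{sec:frob} we encode a product of matrices in a polynomial $h$, each of whose values
governs the Frobenius map on the roots of a trinomial. In \S\ref{sec:sieve} we combine Weil's bound
with a sieve to show that many of these trinomials are irreducible. In \S\ref{sec:red} we recover
$h$ by interpolation and deduce both theorems.

\section{An explicit form of the Frobenius map}\label{sec:frob}

Throughout, $q=2^{2^e}$ with $e\geq2$, and $n=q-1$. In characteristic two the matrix
\begin{equation*}
  M(a)=\begin{pmatrix} a&1\\ 1&0\end{pmatrix}
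\end{equation*}
has determinant one. Barrington~\cite{Barrington} proved that, in any fixed finite non-solvable
group, it is $\NC^1$-complete under $\mathsf{AC}^0$ reductions to decide whether a product of given
elements is the identity --- see~\cite{BIS} for the uniform version. We need the following form of
his theorem.

\begin{lem}\label{lem:hard}
  It is $\NC^1$-hard to compute
  \begin{equation}\label{tau}
    \tau=\Tr\bigl(M(a_{n-1})\cdots M(a_1)M(a_0)\bigr)
  \end{equation}
  from $a_0,\ldots,a_{n-1}\in\F_4$. This remains so if $q$ is required to exceed a given constant.
\end{lem}
\begin{proof}
The group $G=\SL_2(\F_4)\cong A_5$ is not solvable. We have
\begin{equation*}
  M(a)M(b)M(c)=\begin{pmatrix} abc+a+c& ab+1\\ bc+1& b\end{pmatrix},
\end{equation*}
so each element of $G$ with non-zero lower right entry is a product of three matrices $M(a)$. If
the lower right entry of $\gamma\in G$ vanishes, then that of $\gamma M(0)^{-1}$ does not; and if
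it does not vanish, then neither does that of $\gamma M(a)^{-1}$ for some $a\in\F_4$. Hence every
element of $G$ is a product of exactly four matrices $M(a)$, and therefore of exactly $l$ of them
for any $l\geq4$.

The elements of $G$ span the space of $2\times2$ matrices over $\F_4$. Thus
$\gamma_1\cdots\gamma_k=I$ if and only if $\Tr(\gamma\gamma_1\cdots\gamma_k)=\Tr\gamma$ for all
$\gamma\in G$. Take the least permitted $q$ with $n\geq4k+4$; then $q=O(k^2)$. Write each
$\gamma_i$ as a product of four matrices $M(a)$. Write $\gamma$ as a product of $n-4k$ of them, all
but four being~$M(0)$. The sixty traces are then of the form~(\ref{tau}).
\end{proof}

Let $\kappa\geq8$ be a fixed power of two and put $Q=q^{\kappa}=2^s$. Then $s\geq32$ is a power of
two. Let $c$ generate $\F_Q^*$, so that $\zeta=c^{(Q-1)/n}$ generates~$\F_q^*$. If $\theta^n=c$
then
\begin{equation}\label{kummer}
  \theta^{Q}=\zeta\theta.
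\end{equation}
Hence $K=\F_Q(\theta)$ has degree $n$ over $\F_Q$, and degree $d=sn$ over $\F_2$. The minimal
polynomial of $\theta$ over $\F_Q$ is $X^n+c$, so the norm of $\theta$ to $\F_Q$ is~$c$.

Given $a_0,\ldots,a_{n-1}\in\F_4$, let $A_0\in\F_q[u]$ be the polynomial of degree less than $n$
with $A_0(\zeta^i)=a_i$ for each~$i$. Put $A(u)=A_0(u)+u^q+u$, which takes the same values at the
$\zeta^i$, and define
\begin{equation}\label{T}
  T(u)=\Tr\bigl(M(A(\zeta^{n-1}u))\cdots M(A(\zeta u))\,M(A(u))\bigr).
\end{equation}
Then $T(1)=\tau$. The leading term of $T$ is that of $\prod_i A(\zeta^iu)$, so $T$ has degree
$\Delta=nq$. Since $q$ is a power of two and $n\mid Q-1$, we have
\begin{equation}\label{Delta}
  \gcd(\Delta,Q+1)=1,\qquad \Delta<Q^{1/4}.
\end{equation}
A trace is unchanged by a cyclic shift of the factors. Hence $T(\zeta u)=T(u)$, and $T$ is a
polynomial in~$u^n$. It follows that
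\begin{equation*}
  h(z)=T(\theta z)=\sum_{i=0}^{q}h_iz^{ni}
\end{equation*}
has degree $\Delta$ and coefficients in $\F_Q$, and that
\begin{equation}\label{recover}
  \tau=\sum_{i=0}^{q}h_ic^{-i}.
\end{equation}
So $\tau$ is determined by the values of $h$ at any $\Delta+1$ points of~$\F_Q$. Recovering a
wanted value by interpolation along a curve is a device familiar from~\cite{BF}.

For $z\in\F_Q$ put
\begin{equation*}
  b_z=A(\theta z)\in K,\qquad H_z(X)=X^{Q+1}+b_zX+1.
\end{equation*}
By (\ref{kummer}), the matrices in (\ref{T}) at $u=\theta z$ are the successive conjugates
of~$M(b_z)$. It is known that such a product of conjugates controls the roots of $H_z$: see
McGuire and Sheekey~\cite{MS}, and Bluher~\cite{Bluher} for the theory of these trinomials. We
prove what we require.

Call $z\in\F_Q$ \emph{primitive} if $h(z)=\lambda+\lambda^{-1}$ for some $\lambda\in\F_{Q^2}^*$ of
order $Q+1$. Call it \emph{split} if $h(z)=\lambda+\lambda^{-1}$ for some
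$\lambda\in\F_Q\setminus\{0,1\}$.

\begin{lem}\label{lem:frob}
  For each $z\in\F_Q$ the polynomial $H_z$ has $Q+1$ distinct roots, and the following hold.
  \begin{enumerate}
    \item[(i)] If $w$ is a root and $w_i=w^{2^{di}}$, then
      \begin{equation}\label{cross}
        (w_0+w_2)(w_1+w_3)=h(z)^2\,(w_0+w_1)(w_2+w_3).
      \end{equation}
    \item[(ii)] If $w\in K$ is a root and $\mu$ is its norm to $\F_Q$, then $h(z)=\mu+\mu^{-1}$.
    \item[(iii)] If $z$ is primitive, then $H_z$ is irreducible over $K$. If $z$ is split, then
      $H_z$ has a root in~$K$.
  \end{enumerate}
\end{lem}
\begin{proof}
Write $b=b_z$. At a root $w$ we have $H_z'(w)=w^Q+b=w^{-1}\neq0$, so the roots are distinct. Let
\begin{equation*}
  N=M(b^{Q^{n-1}})\cdots M(b^Q)M(b)\in\SL_2(K).
\end{equation*}
By (\ref{kummer}) we have $b^{Q^i}=A(\zeta^i\theta z)$, whence $\Tr N=h(z)$. The equation
$H_z(w)=0$ says that
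\begin{equation*}
  M(b)\binom{w}{1}=w\binom{w^Q}{1}.
\end{equation*}
Raise the entries of this identity to the powers $Q^i$, for $0\leq i<n$, and apply the resulting
identities in turn. As $Q^n=2^d$, this gives
\begin{equation}\label{eigen}
  N\binom{w}{1}=w^{1+Q+\cdots+Q^{n-1}}\binom{w^{2^d}}{1}.
\end{equation}
If $w\in K$, then its norm is an eigenvalue of $N$, which proves~(ii).

Each $w_i$ is a root of $H_z$. So, by (\ref{eigen}), the vector $v_i=N^i\binom{w}{1}$ equals
$\rho_i\binom{w_i}{1}$ for some $\rho_i\neq0$. From $N^2=h(z)N+I$ and $\det N=1$ we obtain
\begin{equation*}
  \det(v_0,v_2)=h(z)\det(v_0,v_1),\qquad \det(v_1,v_3)=h(z)\det(v_2,v_3).
\end{equation*}
Multiplying these and cancelling $\rho_0\rho_1\rho_2\rho_3$ proves~(i).

Finally suppose that $h(z)=\lambda+\lambda^{-1}$, where $\lambda$ has order $m>1$, necessarily odd.
Over $\overline{K}$ the fractional linear map given by $N$ is conjugate to multiplication
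by~$\lambda^2$. It therefore has two fixed points on the projective line, and all its other orbits
have length~$m$. By (\ref{eigen}) it agrees with $w\mapsto w^{|K|}$ on the $Q+1$ roots of~$H_z$.
If $m=Q+1$ then, as there are more than two roots, they form a single orbit, and $H_z$ is
irreducible. If $m\mid Q-1$ then $m\nmid Q+1$, so some root is fixed and lies in~$K$.
\end{proof}

\section{A sieving estimate}\label{sec:sieve}

An algorithm for the problem in Theorem~\ref{thm:power} need only work for irreducible moduli. We
must therefore find more than $\Delta$ primitive values of $z$, whatever the $a_i$ may be.

Let $U$ be the subgroup of $\F_{Q^2}^*$ of order $Q+1$. For a divisor $k$ of $Q+1$, let $Z_k$ be
the number of $z\in\F_Q$ such that $h(z)=\lambda+\lambda^{-1}$ for some $\lambda\neq1$ that is a
$k$th power in~$U$.

We use two standard facts. By Weil's bound, a smooth, projective, geometrically irreducible curve
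of genus $\mathfrak g$ over $\F_Q$ has $Q+1$ rational points, with an error of at most
$2\mathfrak g\sqrt Q$~\cite[Theorem 5.2.3]{Stichtenoth}. By Riemann's inequality, a function field
generated by two functions of degrees $d_1$ and $d_2$ has genus at most
$(d_1-1)(d_2-1)$~\cite[Corollary 3.11.4]{Stichtenoth}.

\begin{lem}\label{lem:weil}
  For every divisor $k$ of $Q+1$,
  \begin{equation}\label{weil}
    \left|Z_k-\frac{Q+1}{2k}\right|\leq 2\Delta\sqrt Q<2Q^{3/4}.
  \end{equation}
\end{lem}
\begin{proof}
Choose $\xi\in\F_{Q^2}\setminus\F_Q$, and put $\nu=y_1+\xi y_2$ and $\bar\nu=y_1+\xi^Qy_2$. The
conditions
\begin{equation*}
  \nu\bar\nu=1,\qquad \nu^k+\bar\nu^k=h(z),\qquad h(z)\neq0
\end{equation*}
on $(y_1,y_2,z)$ define a curve $C$ over~$\F_Q$. Its rational points correspond to the pairs
$(\nu,z)\in U\times\F_Q$ with $\nu^k+\nu^{-k}=h(z)\neq0$, and there are $2kZ_k$ of these. Over
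$\overline{\F}_Q$ the curve $C$ is given by
\begin{equation}\label{curve}
  \nu^{2k}+h(z)\nu^k+1=0,\qquad h(z)\neq0.
\end{equation}
Since $k$ is odd, the derivative with respect to $\nu$ is $h(z)\nu^{k-1}\neq0$, and so $C$ is
smooth.

The polynomial $\lambda^2+h(z)\lambda+1$ is irreducible over $\overline{\F}_Q(z)$: a root would be
a polynomial dividing $1$, which would make $h$ constant. By Hensel's lemma it has two roots in
$\overline{\F}_Q((1/z))$, of valuations $\Delta$ and~$-\Delta$. Thus $\lambda$ has a pole of order
$\Delta$ in the function field $\overline{\F}_Q(z,\lambda)$. By (\ref{Delta}) we have
$\gcd(k,\Delta)=1$, so adjoining a $k$th root of $\lambda$ gives an extension of degree $k$,
totally ramified at this pole. Hence the polynomial in (\ref{curve}) is irreducible, and $C$ is
geometrically irreducible.

The smooth projective model of $C$ has genus at most $(2k-1)(\Delta-1)$. Its points outside $C$ lie
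above $z=\infty$ or above a zero of $h$, so there are at most $2k(\Delta+1)$ of them. Therefore
\begin{equation*}
  \bigl|2kZ_k-(Q+1)\bigr|\leq 4k(\Delta-1)\sqrt Q+2k(\Delta+1)\leq4k\Delta\sqrt Q,
\end{equation*}
where we have used (\ref{Delta}) again.
\end{proof}

\begin{lem}\label{lem:sieve}
  At least $Q/4$ elements of $\F_Q$ are primitive, and at least $Q/4$ are split. In particular,
  there are more than $\Delta$ of each kind.
\end{lem}
\begin{proof}
Let $p_1,\ldots,p_r$ be the distinct primes dividing $Q+1$, and let $Z^*$ be the number of
primitive~$z$. An element of $U$ generates $U$ unless it is a $p_i$th power for some $i$, so
\begin{equation}\label{sieve}
  Z^*\geq Z_1-\sum_{i=1}^rZ_{p_i}.
\end{equation}
This is the simplest form of the sieve for primitive elements in~\cite{CH}
and~\cite[Lemma 1]{COT}. It suffices here because $Q+1=2^s+1$ is a Fermat number. Indeed, $2$ has
order $2s$ modulo $p_i$, so that $p_i>2s\geq64$. Hence $r\leq s/6$ and $\sum_i p_i^{-1}\leq1/12$.
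Inserting (\ref{weil}) in (\ref{sieve}) gives
\begin{equation*}
  Z^*\geq\frac{11}{24}\,Q-\Bigl(\frac s3+2\Bigr)Q^{3/4}\geq\frac Q4,
\end{equation*}
since $(s/3+2)2^{-s/4}<1/20$ for $s\geq32$.

If $h(z)\neq0$, the roots of $\lambda^2+h(z)\lambda+1$ lie either in $\F_Q\setminus\{0,1\}$ or in
$U\setminus\{1\}$. The number of split $z$ is thus at least
\begin{equation*}
  Q-\Delta-Z_1\geq\frac{Q-1}{2}-Q^{1/4}-2Q^{3/4}\geq\frac Q4.\qedhere
\end{equation*}
\end{proof}

\section{The reductions}\label{sec:red}

We use the theorem of Hesse, Allender and Barrington~\cite{HAB} that iterated products of
polynomials can be computed in uniform $\TC$ (see also~\cite{HV} for coefficients in~$\F_2$). By
Kronecker substitution this applies to polynomials in any fixed number of variables. It also gives
division with remainder by a polynomial that is monic in one of the variables: one inverts the
reversed divisor by a truncated geometric series.

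Since $Q=q^\kappa$ is polynomial in $n$, a circuit may examine $Q^{O(1)}$ cases in parallel. In
this way it finds the first irreducible polynomial $\pi\in\F_2[Y]$ of degree $s$, the first
generator $c$ of the multiplicative group of $\F_Q=\F_2[Y]/(\pi)$, and inverses in~$\F_Q$.
Iterated sums and products in $K$, in $K[X]$ and in $K[X]/(H_z)$ are computed by lifting to
$\F_2[Y,\theta,X]$ and then reducing, as appropriate, by the monic polynomials $H_z$, $\theta^n+c$
and $\pi$ in turn. Lagrange interpolation over $\F_Q$ is composed of the same operations.

The conjugates of an element $\beta\in K$ over $\F_2$ are also available. For $0\leq i<d$ write
$i=si_1+i_0$ with $0\leq i_0<s$. By (\ref{kummer}), we obtain $\beta^{2^i}$ by substituting
$\zeta^{i_1}\theta$ for $\theta$ and raising the result to the power $2^{i_0}<Q$.

Thus $A$, and all the $b_z$ and $H_z$, can be computed from the $a_i$ in uniform $\TC$. Suppose
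that one layer of queries lets us compute $h(z)$ for more than $\Delta$ values of $z$, and report
failure for the others. We can then select the first $\Delta+1$ successes by counting, interpolate
to find $h$, and obtain $\tau$ from~(\ref{recover}). By Lemma~\ref{lem:hard}, it remains to supply
such values of $h$ in each of the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Choose $\kappa\geq2/\epsilon$, and take $q$ large enough that $3d\leq q^2\leq Q^\epsilon$. Treat
all $z\in\F_Q$ in parallel. Compute
\begin{equation*}
  f_z(X)=\prod_{\beta}\bigl(X^{Q+1}+\beta X+1\bigr)\in\F_2[X],
\end{equation*}
where $\beta$ runs over the distinct conjugates of $b_z$ over~$\F_2$. Then $H_z\mid f_z$ and
$3d\leq(\deg f_z)^\epsilon$. Ask for $r_j(f_z)$ for every $0\leq j\leq3d$, and let $R_j$ denote
the answers. Report failure unless
\begin{equation}\label{check}
  R_0=X,\qquad R_{j+1}\equiv R_j^2\pmod{f_z}\quad(0\leq j<3d).
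\end{equation}
If (\ref{check}) holds then all the answers are correct modulo $f_z$, whether or not $f_z$ is
irreducible. Since $H_z$ has distinct roots, (\ref{cross}) then gives
\begin{equation}\label{test}
  (R_0+R_{2d})(R_d+R_{3d})\equiv t^2\,(R_0+R_d)(R_{2d}+R_{3d})\pmod{H_z}
\end{equation}
with $t=h(z)$. Report failure if $(R_0+R_d)(R_{2d}+R_{3d})\equiv0\pmod{H_z}$. Otherwise $h(z)$ is
the only $t\in\F_Q$ that satisfies (\ref{test}), and we find it by trying every~$t$.

Now let $z$ be primitive, and let $w$ be a root of $H_z$. By Lemma~\ref{lem:frob}(iii), $H_z$ is
irreducible over $K$, and hence over $\F_2(b_z)$. As $b_z=(w^{Q+1}+1)/w$ lies in $\F_2(w)$, we
have
\begin{equation*}
  [\F_2(w):\F_2]=(Q+1)\,[\F_2(b_z):\F_2]=\deg f_z.
\end{equation*}
So $f_z$ is irreducible, the queries satisfy the promise, and (\ref{check}) holds. No root of $H_z$
lies in $K$, so $w_0\neq w_1$ and $w_2\neq w_3$, and the second kind of failure does not occur
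either. By Lemma~\ref{lem:sieve} we obtain more than $\Delta$ values of~$h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Take $\kappa=8$. For each $z\in\F_Q$ and $0\leq i<Q-1$ put
\begin{equation*}
  P_{z,i}(X)=H_z\bigl(\theta^iX^{Q-1}\bigr)\in K[X].
\end{equation*}
Let $g_{z,i}\in\F_2[X]$ be the product of the $d$ polynomials obtained by applying the
automorphisms of $K$ to the coefficients of~$P_{z,i}$. Its degree is $d(Q^2-1)$. Ask whether
$g_{z,i}$ has a root in $\F_{2^d}=K$.

This happens exactly when $P_{z,i}$ has a root in $K$, and such a root is non-zero. The set
$\theta^i(K^*)^{Q-1}$ consists of all the elements of $K$ whose norm to $\F_Q$ is~$c^i$. So the
answer is `yes' if and only if $H_z$ has a root in $K$ of norm~$c^i$. In that case
$h(z)=c^i+c^{-i}$, by Lemma~\ref{lem:frob}(ii). Report failure if the answer is `no' for every~$i$.
By Lemma~\ref{lem:frob}(iii) this does not happen when $z$ is split, and Lemma~\ref{lem:sieve}
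again gives more than $\Delta$ values of~$h$.
\end{proof}

\section{Conclusion}

For a modulus that is built into the circuit, each iterate of the Frobenius map is a fixed linear
map over $\F_2$, and so is in non-uniform $\TC$. The hardness in Theorem~\ref{thm:power} therefore
comes entirely from allowing the modulus to vary.

Two parts of the question in~\cite{HV} are not decided here: whether logarithmic space suffices,
and what happens when $j$ grows faster than $\log D$ but more slowly than every power of~$D$. Nor
does the argument apply to irreducibility testing. The irreducibility of $f_z$ gives only one bit
of information about $h(z)$, whereas the interpolation needs its exact value.

\end{document}
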